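\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Retarded thermal Greens functions and forward scattering
tree amplitudes at all loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $L$ loop retarded Greens function of a massive field
theory, at any temperature and with non-planar graphs included, is a phase
space integral of the complete tree amplitude for the forward scattering of
$L$ particles. All the trees enter with the same weight, which depends only
on the momenta of these particles. We give such a weight explicitly when at
least $L-1$ space directions are orthogonal to the external momenta, and we
prove that this number cannot be lowered for weights of the same type. For
arbitrary $L$ and arbitrary external momenta, we obtain a representation
with one additional space dimension. The forward singularities of the trees
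are removed by an average over small complex mass shifts, which introduces
no error. As an application, we treat the non-planar two and three loop
functions and generate the $L$ loop integrand from the classical field
equation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The response of a thermal medium to a weak disturbance is described by
retarded Greens functions \cite{books}. At one loop, these functions are
obtained by scattering an on-shell particle in the forward direction and
integrating the tree amplitude with the weight $n+\frac12$, where $n$ is the
statistical factor \cite{feynman,barton,BDFS}. The method is efficient
because the trees can be added, or generated recursively, before any
integral is done.

Brandt, Das and Frenkel \cite{BDF} extended this description to two loops.
They wrote the thermal part of a retarded function as the sum of a two
particle tree amplitude and a one particle amplitude with zero temperature
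loop corrections. They also conjectured a similar structure at higher
orders, which was later derived with the thermal operator \cite{BDFP}. In
this form of the result, only the term of highest degree in $n$ is a tree
amplitude. The other terms still contain loop integrals.

Each remaining loop can be opened, but the resulting trees have not been
found to add up to a tree amplitude. Caron-Huot \cite{CH} showed, at zero
temperature, that different two loop trees acquire the different factors
$1$ and $1\pm\frac13$. He argued that, except in planar gauge theories, the
higher loop integrand is not the forward limit of a physical tree amplitude.
The all loop formula of Runkel, Sz\H{o}r, Vesga and Weinzierl \cite{RSVW}
also has graph dependent factors, and comes with recursion relations up to
three loops. It removes the singular forward trees by on-shell
renormalization, which is not enough in a medium, where these trees describe
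the thermal mass shift. At finite temperature, a description by trees was
obtained for planar two loop graphs in ref.~\cite{BFMMS}, and the non-planar
case was left open. The recent zero temperature construction of
ref.~\cite{maniatis} uses complete tree amplitudes, but it requires products
of several of them and is conditional on the existence of their forward
limits.

In this paper, we give a representation in terms of a single complete tree
amplitude, valid at every loop order and every temperature. The obstruction
of ref.~\cite{CH} concerns weights which depend only on the signs of the
energies. We avoid it by letting the weight depend on momentum components
which are not carried by the external legs. Such components obey, in every
graph, the same linear relations as the loop energies. They can therefore
select the residues of the energy sums without any reference to the graph.
We also determine exactly how many such components are needed, and we define
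the singular forward trees by a rule which is the same for every line.

The graph by graph summation formula from which we start is due to Gaudin
\cite{gaudin}. At zero temperature it becomes the loop-tree duality
\cite{LTD}, and the selection of residues by a vector is that of Jeffrey and
Kirwan \cite{JK}. Our treatment of repeated propagators reproduces the
familiar mass derivative formula \cite{massder}. Forward limits in higher
dimensions have been used before for another purpose, namely to put an
off-shell loop momentum on shell \cite{higherdim}. What is new here is the
graph independent weight, the condition for its existence, and the exact
averaging rule for the forward singularities.

We proceed as follows. In section \ref{sec2}, we introduce the weight and
the averaging rule for the two loop self-energy of the $\phi^4$ theory. In
section \ref{sec3}, we derive the general representations (\ref{main}) and
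(\ref{extra}). In section \ref{sec4}, we show that the condition under which
(\ref{main}) holds is sharp. Section \ref{sec5} contains some applications
and section \ref{sec6} a short conclusion.

\section{Two Loop Self-Energy in $\phi^4$ Theory}\label{sec2}

We begin with the Lagrangian density
\begin{equation}
{\cal L}=\frac12\partial_\mu\phi\,\partial^\mu\phi-\frac{m^2}{2}\phi^2
-\frac{\lambda}{4!}\phi^4
\end{equation}
in $d$ space dimensions, at the temperature $T=1/\beta$. We use the
imaginary time rules, with propagator $1/(m^2-q^2)$, vertex $-\lambda$ and
imaginary Matsubara energies $q^0$. The sum of the amputated graphs is
called $\Gamma$. Every internal line, whether it is opened or not, carries
an ultraviolet cutoff $\chi(\vec q\,)$ which is smooth, even and of compact
support. We do not display this factor. We write $n=1/(e^{\beta\omega}-1)$
and $\bar n=n+\frac12$.

Consider a set $B$ of lines which join the same two vertices and carry the
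total Matsubara energy $z$. For $0<\tau<\beta$, a line of on-shell energy
$\omega$ is given by
$\sum_{\sigma=\pm}(n+\theta(\sigma))e^{-\sigma\omega\tau}/2\omega$. We
integrate the product of the lines with $e^{z\tau}$ and use
$(n+\theta(\sigma))e^{-\beta\sigma\omega}=n+\theta(-\sigma)$. The frequency
sum is then
\begin{equation}
\prod_{e\in B}\frac{1}{2\omega_e}\;\sum_\sigma
\frac{\prod_{e\in B}(n_e+\theta(\sigma_e))-\prod_{e\in B}(n_e+\theta(-\sigma_e))}
{\sigma\cdot\omega-z},\qquad
\sigma\cdot\omega=\sum_{e\in B}\sigma_e\omega_e .
\label{loopside}
\end{equation}

We compare this with a sum of trees. Let us leave one line $b$ intact and
open all the others. An opened line with $q_e^0=\sigma_e\omega_e$ represents
a particle of positive energy and momentum $k=\sigma_eq_e$. We multiply each
tree by $\prod_{e\neq b}1/2\omega_e$ and by a function $W$ of these momenta.
Using $1/(\omega^2-y^2)=\sum_\sigma\sigma/[2\omega(\sigma\omega-y)]$ for the
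line $b$, we find that the trees add up to
\begin{equation}
\prod_{e\in B}\frac{1}{2\omega_e}\;\sum_\sigma
\frac{\sum_{b\in B}\sigma_b\,W(\sigma_eq_e;\,e\neq b)}{\sigma\cdot\omega-z}.
\label{treeside}
\end{equation}

The rising sun diagram has three lines, and the numerator of
(\ref{loopside}) is
\begin{equation}
\sigma_1\bar n_2\bar n_3+\sigma_2\bar n_1\bar n_3+\sigma_3\bar n_1\bar n_2
+\tfrac14\sigma_1\sigma_2\sigma_3 .
\label{num}
\end{equation}
Its thermal part gives the known self-energy \cite{parwani,BDF}. The choice
$W=\bar n_1\bar n_2$ accounts for everything except the last term. To obtain
that term, we take $d\geq2$ and choose an axis orthogonal to the external
momentum $\vec p$. The components $Q_e$ of the three momenta along this axis
add up to zero. For almost all momenta, exactly two of them have the same
sign, so that
\begin{equation}
{\rm sgn}(Q_1Q_2)+{\rm sgn}(Q_2Q_3)+{\rm sgn}(Q_3Q_1)=-1 .
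\label{signs}
\end{equation}
Let $K_i$ be the component of $\vec k_i$ along the same axis. It follows
that (\ref{treeside}) equals (\ref{loopside}) if
\begin{equation}
W_2(k_1,k_2)=\bar n_1\bar n_2-\tfrac14\,{\rm sgn}(K_1K_2).
\label{W2}
\end{equation}
If each term of (\ref{signs}) is replaced by the mean value $-\frac13$, one
recovers the factors $1\pm\frac13$ of ref.~\cite{CH}. Those factors must be
assigned by inspecting the tree, whereas (\ref{W2}) is fixed by the two
particles alone.

The other two loop diagram is the penguin, whose value is
\begin{equation}
-\lambda^2\,j\,\frac{\partial j}{\partial m^2},\qquad
j=\int\frac{d^dk}{(2\pi)^d}\frac{\bar n}{2\omega}.
\label{penguin}
\end{equation}
It opens into four trees, each with an internal line of momentum $\pm k_1$
or $\pm k_2$. These trees are infinite on the mass shell. To define them, we
add an independent complex number $\zeta$ to the squared mass of every line.
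We average each $\zeta$ with a smooth, rotation invariant probability
density supported in the disc $|\zeta|\leq\rho$, where $0<\rho\leq m^2/2$,
and we denote this average by $\langle\cdots\rangle$. A function $H$ which
is analytic in the disc satisfies $\langle H\rangle=H(0)$. The loop diagram
is therefore unchanged. An internal line of a tree, on the other hand,
becomes
\begin{equation}
\Delta_\rho(x)=\Big\langle\frac{1}{x+\zeta}\Big\rangle=\frac{F(|x|)}{x},
\qquad x=m^2-q^2,
\label{Delta}
\end{equation}
where $F(y)$ is the probability that $|\zeta|<y$. Indeed, the mean of
$1/(x+\zeta)$ over a circle is $1/x$ if $|\zeta|<|x|$ and zero if
$|\zeta|>|x|$. Being the convolution of $1/x$ with a smooth density,
$\Delta_\rho$ is smooth and bounded. It equals the ordinary propagator for
$|x|\geq\rho$.

An opened line now has $k^2=m^2+\zeta$, so that the singular propagator
becomes $\Delta_\rho(-\zeta)$. For analytic $H$, we have
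\begin{equation}
\big\langle H(\zeta)\Delta_\rho(-\zeta)\big\rangle
=-H'(0)\int_0^1F\,dF=-\tfrac12H'(0).
\end{equation}
The second term of (\ref{W2}) drops out of the four trees by parity. With
the factor $1/2!$ for two particles, they give
$\frac12\lambda^2\cdot4\cdot(-\frac12)\,j\,\partial j/\partial m^2$, which
is (\ref{penguin}) for every $\rho$. The whole two loop retarded
self-energy, including its zero temperature part, is thus
\begin{align}
\Gamma^{(2)}_R(p)=\frac{\lambda^2}{2!}\bigg\langle
\int\prod_{i=1}^2\frac{d^dk_i}{(2\pi)^d2\omega_i}\,W_2\,
\bigg[&\sum_{\pm,\pm}\frac{1}{m^2-(p\pm k_1\pm k_2)^2}\nonumber\\
&+2\sum_{i=1}^2\Delta_\rho(m^2-k_i^2)\bigg]\bigg\rangle .
\end{align}
Here we take $\rho<m\,{\rm Im}\,p^0/4$, so that the lines which carry $p$
are not modified, as we show below. The square bracket is the sum of the
forward trees which close into irreducible graphs, each with coefficient
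one.

\section{Retarded Greens Functions at $L$ Loops}\label{sec3}

We now turn to a theory with any number of bosonic and fermionic fields, at
zero chemical potential. We make two assumptions. First, the propagator of
the species $a$ is a polynomial divided by $m_a^2-q^2$, with $m_a\geq m>0$.
Second, the numerator of a graph is a sum of products with one factor for
each vertex, this factor being at most linear in the momenta which meet
there. (The numerator of a Dirac propagator is assigned to the vertex at
which the line ends.) These assumptions hold for scalar and Yukawa theories.
They also hold for QED and QCD in the Feynman gauge, once the massless
fields are given a regulator mass. We set
\begin{equation}
n=\frac{1}{e^{\beta\omega}-1}\quad\mbox{(bosons and ghosts)},\qquad
n=-\frac{1}{e^{\beta\omega}+1}\quad\mbox{(fermions)}.
\end{equation}

Let $\Gamma^{(L)}(p_1,\dots,p_N)$ be the sum of the connected $L$ loop
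graphs, without the free external propagators. All the $p_j$ are incoming,
and the leg $N$ has the largest time. We use the standard relation between
the two formalisms \cite{evans}: the retarded function $\Gamma_R^{(L)}$ is
analytic and polynomially bounded in each domain
\begin{equation}
{\rm Im}\,p_j^0>\gamma>0,\qquad j=1,\dots,N-1,
\label{domain}
\end{equation}
and it agrees there with the imaginary time function at the Matsubara
energies. These properties determine it uniquely. Indeed, a polynomially
bounded analytic function in a half plane which vanishes at the Matsubara
points is zero, by the Blaschke condition, and this can be applied to one
energy at a time.

The forward amplitude ${\cal A}_L(p;k_1,\dots,k_L)$ is defined as the sum of
{\it all} connected tree graphs with the $N$ external legs and $L$ labelled
particles. The particle $i$ enters and leaves with the momentum
\begin{equation}
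k_i=(\omega_i,\vec k_i),\qquad
\omega_i=\big(\vec k_i^{\,2}+m_{a_i}^2+\zeta_i\big)^{1/2},\qquad
{\rm Re}\,\omega_i>0 .
\end{equation}
Its two legs are contracted with the numerator of its propagator, which
performs the sum over spins and colors, and the signs are those of Wick's
theorem. In the internal lines, $1/(m_a^2-q^2)$ is replaced by
$\Delta_\rho(m_a^2-q^2)$. The amplitude ${\cal A}_L$ is finite and does not
depend on the temperature. We count antiparticles as separate species and
write
\begin{equation}
\int[dk_i]\,(\cdots)=\sum_{a_i}\Big\langle\int
\frac{d^dk_i}{(2\pi)^d\,2\omega_i}\,(\cdots)\Big\rangle_{\zeta_i}.
\end{equation}
The radius $\rho$ may have any value in the range
\begin{equation}
0<\rho\leq\min\Big(\frac{m^2}{2},\frac{m\gamma}{2L}\Big).
\label{rho}
\end{equation}

Let us first consider one graph $G$, with fixed spatial momenta and with
Matsubara external energies. We orient its lines, shift $m_e^2$ by $\zeta_e$
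in the denominators only, and define
\begin{equation}
S_G(\zeta)=T^L\sum R,\qquad
R=\frac{{\cal N}}{\prod_e\big(\omega_e^2-(q_e^0)^2\big)},
\end{equation}
where the sum is over the loop frequencies. If a line begins and ends at the
same vertex, we omit the terms of ${\cal N}$ which are linear in its
momentum. In the loop graph they vanish by the usual symmetric summation and
integration. In ${\cal A}_L$ they cancel between the two orientations of the
opened line.

The sum $S_G$ then converges absolutely, and uniformly for
$|\zeta_e|\leq\rho$. To see this, let the frequencies become large along
some subspace. The lines whose frequencies grow form a subgraph in which
every line belongs to a loop. A connected component with $I$ lines and $V$
vertices has $I-V+1$ loops, and its numerator has degree at most $V$. Its
degree of divergence is at most $(I-V+1)+V-2I=1-I$, which is negative for
$I\geq2$. For $I=1$ the degree is $-1$, since the linear term was omitted.
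Convergence follows from the power counting theorem \cite{weinberg}. In
particular, $S_G$ is analytic in the $\zeta_e$, and
$\langle S_G\rangle=S_G(0)$.

We call a set $C$ of $L$ lines a cut if opening these lines leaves a
connected tree. The cuts are precisely the sets of lines whose momenta can
serve as independent loop momenta. Two such choices are related by an integer
matrix of determinant $\pm1$, together with a shift by external momenta. Fix
a reference cut $C_0$ and real numbers $\tau_e$, $e\in C_0$. For every cut
$C$, momentum conservation defines real coefficients $c_e^C$ through
\begin{equation}
\sum_{e\in C_0}\tau_e\,q_e^\mu=\sum_{e\in C}c_e^C\,q_e^\mu
+(\mbox{a linear combination of the }p_j^\mu).
\label{key}
\end{equation}
The same coefficients appear for all the components $\mu$. We say that
$\tau$ is generic if none of the $c_e^C$ vanishes. For generic $\tau$ and
almost all $\zeta$, we have
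\begin{equation}
S_G(\zeta)=\sum_C\sum_{\sigma}\;\prod_{e\in C}
\frac{n_e+\theta(\sigma_ec_e^C)}{2\omega_e}\;
\left[\frac{{\cal N}}{\prod_{f\notin C}(m_f^2+\zeta_f-q_f^2)}
\right]_{q_e^0=\sigma_e\omega_e,\ e\in C}.
\label{gaudin}
\end{equation}
This is Gaudin's formula \cite{gaudin}. Since we need it with numerators and
complex masses, we include a proof.

The denominator of $R$ is a product of the factors
$h_{e\sigma}=\omega_e-\sigma q_e^0$, which are affine functions of the loop
energies. Take a minimal set of factors whose linear parts are dependent.
The corresponding combination $\sum\alpha h$ is a constant. It consists of a
nontrivial linear combination of the $\omega_e$, plus external energies, and
so it is nonzero for almost all $\zeta$. By inserting
$1=\sum\alpha h/{\rm const}$ repeatedly, we reduce $R$ to terms whose
denominators are independent. In each term we complete the denominators to a
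coordinate system $\{h_{e\sigma_e},\,e\in C\}$, where $C$ is a cut, and
expand the numerator in these coordinates. Thus $R$ is a linear combination
of monomials $\prod_{e\in C}h_{e\sigma_e}^{\,l_e}$ with $l_e\geq-1$.

At the point where the $L$ factors $h_{e\sigma_e}$ vanish, no other factor
does, because the constants above are nonzero. Hence the coefficient of
$\prod_{e\in C}h_{e\sigma_e}^{-1}$ is the value of
$R\prod_{e\in C}h_{e\sigma_e}$ at that point. This is the square bracket in
(\ref{gaudin}) divided by $\prod_{e\in C}2\omega_e$.

We now multiply $R$ by $\exp(-\sum_{C_0}\tau_eq_e^0)$ and sum each monomial
as a distribution in $\tau$. By (\ref{key}), each sum factorizes, up to a
phase which tends to one as $\tau\to0$. A factor with $l_e\geq0$ gives a
distribution supported on $c_e^C\in\beta\mathbb{Z}$. A factor with $l_e=-1$
gives
\begin{equation}
T\sum_{q^0}\frac{e^{-cq^0}}{\omega-\sigma q^0}
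=e^{-\sigma c\,\omega}\big(n+\theta(\sigma c)\big),\qquad 0<|c|<\beta,
\end{equation}
as one checks by computing the Fourier coefficients of the right hand side.
For small generic $\tau$, only the monomials with all $l_e=-1$ survive. The
full sum is continuous in $\tau$, since it converges absolutely. Scaling
$\tau$ to zero therefore proves (\ref{gaudin}).

Next we average (\ref{gaudin}) over all the $\zeta_e$. This can be done term
by term, because $\langle|x+\zeta|^{-1}\rangle$ is bounded uniformly in $x$.
In a given term, the shift $\zeta_f$ of an intact line occurs only in the
propagator of that line, which turns into (\ref{Delta}). We obtain
\begin{equation}
S_G(0)=\sum_{C,\sigma}\Big\langle\prod_{e\in C}
\frac{n_e+\theta(\sigma_ec_e^C)}{2\omega_e}\;t_{C,\sigma}\Big\rangle,
\qquad
t_{C,\sigma}={\cal N}\prod_{f\notin C}\Delta_\rho(m_f^2-q_f^2).
\label{averaged}
\end{equation}
Here $t_{C,\sigma}$ is one of the trees of ${\cal A}_L$, with the particle
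momenta $k_i=\sigma_eq_e$.

So far the step functions depend on the graph through $c^C$. However,
(\ref{averaged}) holds at each value of the spatial momenta separately, and
we may let $\tau$ depend on them. Let
\begin{equation}
r=d-\dim{\rm span}(\vec p_1,\dots,\vec p_N)
\end{equation}
be the number of transverse directions, and suppose that $r\geq L-1$. Fix a
transverse subspace of dimension $L-1$, and let $Q_e$ and $K_i$ be the
projections of $\vec q_e$ and $\vec k_i$ on it. For almost all momenta, the
$L$ vectors $K_i$ obey exactly one linear relation,
\begin{equation}
\sum_{i=1}^Lc_iK_i=0,\qquad
c_i=(-1)^{i}\det(K_1,\dots,K_{i-1},K_{i+1},\dots,K_L)\neq0 .
\label{relation}
\end{equation}
We choose $\tau\neq0$ so that $\sum_{e\in C_0}\tau_eQ_e=0$. The external
momenta have no transverse components. Equation (\ref{key}) then gives
$\sum_{e\in C}c_e^CQ_e=0$ for {\it every} cut $C$. Since $K_i=\sigma_eQ_e$,
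the numbers $\sigma_ec_e^C$ are the $c_i$ of (\ref{relation}), up to a
common nonzero factor. In particular, $\tau$ is generic for almost all
momenta. The sign of the common factor disappears when we average
(\ref{averaged}) over $\tau$ and $-\tau$. Every tree of every graph then
carries the same weight,
\begin{equation}
W_L(k_1,\dots,k_L)=\frac12\prod_{i=1}^L\big(n_i+\theta(c_i)\big)
+\frac12\prod_{i=1}^L\big(n_i+\theta(-c_i)\big).
\label{WL}
\end{equation}
This gives $W_1=n+\frac12$ and reproduces (\ref{W2}) for $L=2$.

We now integrate over the spatial momenta, using in each term the $\vec k_i$
as variables. The Jacobian is one, and each integrand is bounded and of
compact support. To sum over the graphs, we write $\Gamma^{(L)}$ as a sum
over Wick pairings of the fields at labelled vertices. Consider a pairing
together with a cut, an ordering of the lines of the cut, and the signs
$\sigma$. These data amount to a choice of the fields which absorb and emit
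the $L$ labelled particles, together with a pairing of the remaining fields
into a tree. They are therefore in one to one correspondence with the terms
in the Wick expansion of ${\cal A}_L$. The vertex factors and the signs are
the same on both sides, so that the only combinatorial factor is $1/L!$,
which compensates for the orderings.

It remains to continue the external energies. In a tree, consider a line
which separates the leg $N$ from a nonempty set $J$ of external legs. The
energy flowing through it towards the leg $N$ is
$q^0=\sum_{j\in J}p_j^0+\sum_i\epsilon_i\omega_i$, with
$\epsilon_i\in\{0,\pm1\}$. Since ${\rm Re}\,\omega_i\geq m/\sqrt2$, we have
$|{\rm Im}\,\omega_i|\leq\rho/m$. Equations (\ref{domain}) and (\ref{rho})
then give ${\rm Im}\,q^0>\gamma/2$. If $E\geq m$ is the real on-shell energy
of the line, it follows that
\begin{equation}
|m_a^2-q^2|=|E-q^0|\,|E+q^0|\geq\frac{m\gamma}{2}\geq\rho .
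\end{equation}
Such a line is thus an ordinary retarded propagator. The other denominators
do not depend on the external energies. The integral of the trees is
therefore analytic and polynomially bounded in the domain (\ref{domain}),
and by uniqueness it equals $\Gamma_R^{(L)}$. At $T=0$ the same proof
applies, with integrals in place of the sums and with $n=0$. We have proved
the following result.

{\it If at least $L-1$ space directions are orthogonal to the external
momenta, then, at any temperature, in the domain (\ref{domain}) and for
every $\rho$ in the range (\ref{rho}),}
\begin{equation}
\Gamma_R^{(L)}(p)=\frac{1}{L!}\int\prod_{i=1}^L[dk_i]\;
W_L(k_1,\dots,k_L)\;{\cal A}_L(p;k_1,\dots,k_L),
\label{main}
\end{equation}
{\it where $W_L$ is given by (\ref{relation}) and (\ref{WL}), and
${\cal A}_L$ is the sum of all the forward trees, each with coefficient
one.}

No limit is involved in (\ref{main}). The radius $\rho$ has to be decreased
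only when the external energies approach the real axis, where it accompanies
the usual $i\epsilon$. Since the proof works graph by graph, the formula
also holds for the one particle irreducible functions. In that case one
keeps the trees in which every internal line separates the two legs of at
least one particle.

At zero temperature, $W_L$ equals $\frac12$ if the simplex with vertices
$K_1,\dots,K_L$ contains the origin, and it vanishes otherwise. At finite
temperature, the coefficient of $n_1\cdots n_l$ with $l<L$ is this zero
temperature weight for the other $L-l$ particles, with their momenta
projected orthogonally to $K_1,\dots,K_l$. This is how the zero temperature
loop corrections of refs.~\cite{BDF,BDFP} are contained in (\ref{main}).

Let us finally remove the restriction on $r$. We give every momentum one
more spatial component $s$, which is zero for the external legs. In the
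denominators and in the on-shell energies we replace $m_a^2$ by $m_a^2+s^2$.
We leave the numerators unchanged, and we extend the cutoff to a smooth even
function of compact support with $\chi(\vec q,0)=\chi(\vec q\,)$. Let
$\widetilde{\cal A}_L$ be the resulting forward amplitude. For a scalar
theory, it is the amplitude of the same theory in $d+1$ space dimensions.

Equation (\ref{averaged}) now holds for all values of the $L$ independent
components $s_e$ and for every generic $\tau$. Its left hand side does not
depend on $\tau$, and at $s=0$ it is the original frequency sum. We apply to
both sides the operation
\begin{equation}
\int\frac{d^L\tau}{(2\pi)^L}\int d^Ls\;
\exp\Big(-i\sum_{e\in C_0}\tau_es_e\Big).
\label{fourier}
\end{equation}
On the left, this sets $s=0$. On the right, we expand the product over $e$.
Each term is then a product of step functions of $\tau$ with a smooth
function of $s$ of compact support. The Fourier transform of this function
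decreases rapidly, so the $\tau$ integral converges absolutely term by term.
By (\ref{key}), the exponent in (\ref{fourier}) equals
$-i\sum_{e\in C}c_e^Cs_e$ for every cut. We may thus use
$c_i=\sigma_ec_e^C$ and $s_i=\sigma_es_e$ as variables, with unit Jacobian.
The integrals over the $c_i$ factorize and give
\begin{equation}
\int\frac{dc}{2\pi}\,e^{-ics}\big(n+\theta(c)\big)
=n\,\delta(s)+\frac{1}{2\pi i\,(s-i0)} .
\end{equation}
Once more, nothing refers to the graph. The sum over graphs and the
continuation of the energies are performed as before; the derivatives with
respect to $s$ are also analytic and polynomially bounded in the external
energies. This gives our second result.

{\it For any number of loops, any external spatial momenta and any
temperature, under the conditions (\ref{domain}) and (\ref{rho}),}
\begin{equation}
\Gamma_R^{(L)}(p)=\frac{1}{L!}\int\prod_{i=1}^Lds_i\,[dk_i]
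\left(n_i\,\delta(s_i)+\frac{1}{2\pi i\,(s_i-i0)}\right)
\widetilde{\cal A}_L(p;k_1,s_1,\dots,k_L,s_L).
\label{extra}
\end{equation}
{\it A single additional dimension suffices at all orders, and the weight is
a product of one particle factors.}

\section{Minimal Number of Transverse Directions}\label{sec4}

It is natural to ask whether a better choice of weight would extend
(\ref{main}) to $r<L-1$, without the additional dimension. We fix $T>0$,
$d\geq1$, $L\geq2$ and the external spatial momenta, and we consider weights
of the form
\begin{equation}
W=\sum_{X\subset\{1,\dots,L\}}w_X(\vec k_1,\dots,\vec k_L)\prod_{i\in X}n_i ,
\label{class}
\end{equation}
which are symmetric under permutations of the particles. The $w_X$ are
arbitrary locally integrable functions. They may depend on the external
spatial momenta, but not on the masses or on the external energies.

We call $W$ admissible if it can replace the product
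$\prod(n_e+\theta(\sigma_ec_e^C))$ in (\ref{gaudin}) for every $L$ loop
scalar graph, with $\zeta=0$, generic masses and almost all spatial momenta.
This is what is required if (\ref{main}) is to hold for arbitrary masses and
cutoffs on the individual lines. The weight (\ref{WL}) is admissible for
$r\geq L-1$. Let us suppose that an admissible weight exists for
$r\leq L-2$.

We test it on graphs with two vertices and with lines $0,1,\dots,L$. Choose
subsets $I\subset\{3,\dots,L\}$ and $J\subset\{1,\dots,N-1\}$. The lines of
$B=\{0,1,2\}\cup I$ run from the first vertex to the second, and every other
line begins and ends at the second vertex. The external legs in $J$ enter at
the first vertex and the others at the second. Thus
\begin{equation}
\vec q_0+\vec q_1+\vec q_2=\vec P\equiv\sum_{j\in J}\vec p_j-\sum_{i\in I}\vec q_i,
\qquad z=\sum_{j\in J}p_j^0 .
\label{P}
\end{equation}
The frequency sum is (\ref{loopside}), multiplied by
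$\sum_{\sigma_e}\bar n_e/2\omega_e$ for each line outside $B$. The sum of
the trees is (\ref{treeside}), with a factor $1/2\omega_e$ and a sum over
$\sigma_e$ for each such line.

Since the masses are arbitrary, the $\omega_e$ are independent variables.
The products of distinct factors $n(\omega_e)$ are linearly independent over
the rational functions of these variables. We may therefore equate the
coefficients of $n_3\cdots n_L$. Only the trees with $b=0,1,2$ contain this
product. With $w=w_{\{3,\dots,L\}}$, we find
\begin{equation}
\sum_\sigma\frac{E_\sigma}{\sigma\cdot\omega-z}=0,\qquad
E_\sigma=\sum_{b=0}^2\sigma_b\,\overline{w}(\sigma_e\vec q_e;\,e\neq b)
-\frac{\sigma_0+\sigma_1+\sigma_2+\sigma_0\sigma_1\sigma_2}{4},
\end{equation}
where the bar denotes the mean over the signs of the lines outside $B$. The
$E_\sigma$ do not depend on the $\omega_e$. If $z\neq0$, the poles are all
distinct and $E_\sigma=0$. If $z=0$, we obtain only $E_\sigma=E_{-\sigma}$.
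In both cases $\sum_\sigma\sigma_0\sigma_1\sigma_2E_\sigma=0$.

We now fix generic values of $\vec q_3,\dots,\vec q_L$, omit the arrows, and
define
\begin{equation}
u(a,b)=2^{-L}\sum_{\sigma_1,\dots,\sigma_L}\sigma_1\sigma_2\,
w(\sigma_1a,\sigma_2b,\sigma_3q_3,\dots,\sigma_Lq_L).
\end{equation}
This function is locally integrable, symmetric, and odd in each argument. It
does not depend on $I$ or $J$. The condition just found reads
\begin{equation}
u(a,b)+u(b,c)+u(c,a)=\tfrac14\qquad\mbox{for almost all }a,b,c
\mbox{ with }a+b+c=P .
\label{functional}
\end{equation}
By (\ref{P}), $P$ can be the sum of any subset of the list
\begin{equation}
p_1,\dots,p_{N-1},\,-q_3,\dots,-q_L .
\label{list}
\end{equation}
Since $u(-a,-b)=u(a,b)$, it can also be the negative of such a sum. Because
$r\leq L-2$, the list spans $\mathbb{R}^d$. Let $\Lambda$ be the lattice
generated by a basis chosen from it.

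Take a vector $v$ of the list and put $g_c(a)=u(a,c+v)-u(a,c)$. If both $P$
and $P+v$ are allowed values, the difference of the two relations
(\ref{functional}) gives $g_c(a)+g_c(P-c-a)=0$. As $g_c$ is odd, it has the
period $c-P$. We can take $P=0$, $P=-v$, or $P$ equal to any other member of
(\ref{list}). The group of periods of $g_c$ therefore contains $c$ and
$\Lambda$. By Kronecker's theorem, this group is dense for almost all $c$. A
locally integrable function with a dense group of periods is constant, and
an odd constant is zero. Hence $g_c=0$.

It follows that $u$ is periodic under $\Lambda$ in its second argument, and
by symmetry also in the first. We can now average (\ref{functional}), with
$P=0$, over $a$ and $b$ in the torus $\mathbb{R}^d/\Lambda$. Any two of
$a,b,c$ are uniformly and independently distributed, and $u$ is odd. Each
term on the left then averages to zero, and we reach the contradiction
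$0=\frac14$. Together with section \ref{sec3}, this proves the following.

{\it An admissible weight of the form (\ref{class}) exists if and only if at
least $L-1$ space directions are orthogonal to the external momenta.}

The argument used only the term with $L-2$ statistical factors. At two loops
the obstruction is thus confined to the zero temperature part, which
explains why it does not appear in ref.~\cite{BDF}. From three loops on, it
affects the thermal part as well.

\section{Application}\label{sec5}

In $3+1$ dimensions, the external momenta of a two or three point function
always leave one direction free. Equation (\ref{main}) then gives
\begin{equation}
\Gamma_R^{(2)}=\frac12\int[dk_1][dk_2]
\Big(\bar n_1\bar n_2-\tfrac14\,{\rm sgn}(K_1K_2)\Big){\cal A}_2 .
\end{equation}
This covers the photon self-energy and the three gluon vertex, with the
non-planar graphs included. The two classes of diagrams of ref.~\cite{BDF},
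as well as the zero temperature part, all come from the same amplitude
${\cal A}_2$. When there is no transverse direction, as for a generic four
point function or for QED$_2$ at nonzero spatial momentum, one uses
(\ref{extra}) instead. This provides the non-planar extension which was
asked for in ref.~\cite{BFMMS}.

A self-energy leaves two directions free, so that (\ref{main}) applies also
at three loops. With the two dimensional cross products
$c_1=K_2\times K_3$, $c_2=K_3\times K_1$ and $c_3=K_1\times K_2$, the weight
is
\begin{equation}
W_3=\bar n_1\bar n_2\bar n_3+\tfrac14\big[\bar n_1\,{\rm sgn}(c_2c_3)
+\bar n_2\,{\rm sgn}(c_3c_1)+\bar n_3\,{\rm sgn}(c_1c_2)\big].
\end{equation}
When all the external spatial momenta vanish, (\ref{main}) holds through
four loops.

Since all the trees have the same weight, they need not be listed. Their sum
can be obtained by iterating the classical field equation, as in the
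recursion of Berends and Giele \cite{BG}. In the $\phi^4$ theory, let $X$ be
a subset of the $N-1+2L$ legs other than the leg $N$, and let $q_X$ be its
total incoming momentum. We set $\Phi(X)=1$ and $\Psi(X)=0$ for a single
leg, and otherwise
\begin{align}
\Psi(X)&=\sum_{Y}\Phi(Y)\,\Phi(X\setminus Y),\qquad
{\cal J}(X)=-\frac{\lambda}{3!}\sum_{Y}\Phi(Y)\,\Psi(X\setminus Y),\nonumber\\
\Phi(X)&=\Delta_\rho(m^2-q_X^2)\,{\cal J}(X),
\end{align}
where $Y$ runs over the nonempty proper subsets of $X$. Removing the vertex
next to the outgoing leg splits a tree into three smaller trees. By
induction, ${\cal J}(X)$ is therefore the sum of all trees with the incoming
legs $X$, and ${\cal A}_L$ is its value on the full set. The same recursion
gives $\widetilde{\cal A}_L$.

There are fewer than $3^{N-1+2L}$ pairs $Y\subset X$. At fixed $N$, the
amplitude in (\ref{main}) or (\ref{extra}) is thus evaluated at a given
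point in $O(9^L)$ operations, although the number of $L$ loop graphs grows
factorially. Symmetry factors and self-energy insertions require no separate
treatment at any order.

\section{Conclusion}\label{sec6}

We have expressed the $L$ loop retarded Greens functions, at zero and at
finite temperature, through the complete tree amplitude for the forward
scattering of $L$ particles. No loop integral remains inside the amplitude,
no planar limit is taken, and no coefficient depends on the graph. The
temperature enters only through an explicit weight. Within the class
(\ref{class}), such a weight exists in the original number of dimensions
exactly when there are at least $L-1$ transverse directions. One additional
dimension is sufficient in all cases.

The trees are defined with the propagator (\ref{Delta}) and with particle
masses averaged over a small complex disc. The identities are exact for
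every allowed radius and every ultraviolet cutoff, so the cutoff can be
removed after integration whenever this is possible for the loop graphs. In
a gauge theory, however, the cutoff, the regulator mass and the mass shifts
do not respect the Ward identities of the integrand. We have not shown that
the unphysical polarizations and the ghosts cancel before integration, and
we have not studied the massless limit. Since all the trees now enter with a
common weight, these questions can be posed for a single tree amplitude.

\end{document}
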